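\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\sd}{\sigma^\dagger}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Op}{Op}

\title{Convex Regularization of Calder\'on's Problem\\ with Explicit Cost Term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the recovery of a conductivity from its Dirichlet-to-Neumann map by minimizing a
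linear cost under a convex constraint. Such a reformulation is known for finitely many
pixels, with a cost for which no formula is available. We give explicit costs that work
without discretization. In every dimension $d\ge2$ they single out, among all measurable
conductivities with given bounds, each member of a dense class of analytic conductivities.
For noise level $\delta$ the $L^2$ error is $O(\sqrt\delta)$. If the conductivity is also
sparse, an additional $l^1$ term gives the rate $O(\delta)$ from finitely many
measurements. We also obtain an explicit cost for planar pixel grids, and we prove that no
convex cost can be exact on a whole $C^k$ neighborhood of the constant conductivity.
\end{abstract}

\section{Introduction}

The mathematical model of electrical impedance tomography is Calder\'on's problem
\cite{Cal}. It asks for the solution $\sigma$ of the non-linear, ill-posed equation
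\begin{equation}\label{eq:cal}
\Lambda_\sigma=\Lambda_{\sd}\,,
\end{equation}
where $\Lambda_\sigma$ is the Dirichlet-to-Neumann map of $\Div(\sigma\nabla u)=0$ on a
domain $\Omega\subset\R^d$ and $\sd$ is the true conductivity. Usually one minimizes a
penalized least squares functional. This functional is not convex, so error estimates for
its global minimizers \cite{JM} need not apply to the output of a descent method.

A convex substitute comes from Dirichlet's principle. As Berryman and Kohn \cite{BK}
observed, the conductivities with $\Lambda_\sigma\ge\Lambda_{\sd}$, in the sense of
quadratic forms, make up a convex set. One may therefore try to replace \eqref{eq:cal} by
\begin{equation}\label{eq:lp}
\int_\Omega w\,\sigma\to\min\qquad\text{subject to}\qquad\Lambda_\sigma\ge\Lambda_{\sd}\,,
\end{equation}
with a weight $w$ that is chosen without knowing $\sd$. Harrach \cite{Har} proved that such
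a weight exists if all conductivities are piecewise constant on a fixed finite partition.
His theorem includes noisy data, partial boundary data, and finitely many measurements. The
weight depends on the partition and comes from a non-constructive argument. For radial
conductivities it has been computed numerically in \cite{APP}.

Two other convex methods have been proposed. The lifting approach of \cite{APS} has finitely
many unknowns and rests on a source condition whose validity for Calder\'on's problem is
left open there. The convexification of \cite{KLZ} applies to a truncated model. In the
literature known to us, which extends to 2025, two questions thus remain open. Can
\eqref{eq:lp} be exact with infinitely many unknowns? Can the weight be written down?
\medskip

We answer both questions affirmatively. After a suitable placement of $\Omega$, the weights
are
\[
w(x)=\Bigl(\frac{e^{x_1+\dots+x_d}}{1-e^{x_1}-\dots-e^{x_d}}\Bigr)^{\tau}\quad(d\ge2)\,,
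\qquad
w(x)=(1-|x|^2)^{-\tau}\quad(d=2)\,.
\]
The first applies if $\log\sd$ is a convergent power series in $e^{x_1},\dots,e^{x_d}$, and
the second if it is one in $z=x_1+ix_2$ and $\bar z$ (Theorems~\ref{th:d} and~\ref{th:2}).
Both classes are dense in the smooth conductivities, and the second contains every $\sd$
with entire logarithm. The number $\tau$ depends only on an a priori bound for the series.
Then $\sd$ is the only solution of \eqref{eq:lp} among all measurable conductivities with
given bounds, and noise of level $\delta$ causes an $L^2$ error $O(\sqrt\delta)$. The bound
for the series cannot be replaced by a bound for finitely many derivatives, even if
arbitrary convex costs are admitted (Theorem~\ref{th:no}).

If $\sd$ is in addition sparse, with unknown support, then a small $l^1$ term raises the
rate to $O(\delta)$, and finitely many measurements suffice (Theorem~\ref{th:sparse}). For
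planar pixel grids we give an explicit cost that is exact for all pixel conductivities
within the given bounds (Theorem~\ref{th:pixel}). Lipschitz stability in finite dimensional
classes is well known \cite{AV,AS}. What is new in these two theorems is that an explicit
convex program attains it.

The method is taken from the work of Grasmair, Haltmeier, and Scherzer \cite{GHS} on $l^q$
regularization. They bound the increase of the penalty from below by a power of the error
minus a multiple of the residual. A range condition gives the power two. Splitting the error
into a finite dimensional part, on which the derivative is injective, and a remainder
controlled by the penalty gives the power one. We use the same inequality with a one-sided
residual, which is convex in $\sigma$. The range condition then requires $w$ to be a sum of
energy densities of the \emph{unknown} conductivity. Our main task is to verify this for a
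fixed $w$.
\smallskip

These rates differ markedly from those under finite smoothness. There, stability is
logarithmic \cite{Ale} and no better \cite{Man}, and the known rate of the regularized D-bar
method is logarithmic as well \cite{KLMS}. Here the rate is algebraic, and no smoothness is
imposed on the competitors in \eqref{eq:lp}.

\section{Notational Preliminaries}

Let $\Omega\subset\R^d$, $d\ge2$, be a bounded, connected Lipschitz domain. Integrals are
taken over $\Omega$ unless indicated otherwise, and $\norm{\cdot}_p$ is the norm of
$L^p(\Omega)$. We fix $0<\sigma_-<\sigma_+$ and suppose that $\sd$ belongs to
\[
\cD:=\{\sigma\in L^\infty(\Omega):\sigma_-\le\sigma\le\sigma_+\}\,.
\]
On $H:=H^{1/2}(\partial\Omega)/\R$ we regard $\Lambda_\sigma$ as the quadratic form
\begin{equation}\label{eq:dir}
\Lambda_\sigma[f]:=\min\Bigl\{\int\sigma|\nabla u|^2:u\in H^1(\Omega),\ u|_{\partial\Omega}=f\Bigr\}\,,
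\end{equation}
and we give $H$ the Hilbert norm $\norm f^2:=\Lambda_1[f]$. A \emph{potential} is a real
solution $u\in H^1(\Omega)$ of $\Div(\sd\nabla u)=0$. An \emph{energy density} is a finite
sum of terms $|\nabla u|^2$ with potentials $u$.

The applied voltages form a subspace $E\subset H$. The data are a quadratic form
$\Lambda^\delta$ with $|\Lambda^\delta[f]-\Lambda_{\sd}[f]|\le\delta\norm f^2$ for $f\in E$.
Let $\cR\colon L^2(\Omega)\to\R\cup\{\infty\}$ be convex and lower semi-continuous with
$\cR(\sd)<\infty$. We study the program
\begin{equation}\label{eq:P}
\cR(\sigma)\to\min\,,\qquad\sigma\in\cD\,,\qquad
\Lambda_\sigma[f]\ge\Lambda^\delta[f]-\delta\norm f^2\quad\text{for all }f\in E\,.
\end{equation}
The one-sided residual of $\sigma$ is
\[
\varepsilon_E(\sigma):=\sup\{\Lambda_{\sd}[f]-\Lambda_\sigma[f]:f\in E,\ \norm f\le1\}\ge0\,.
\]
All our error estimates come from the following variant of \cite[Assumption~1]{GHS}.

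\begin{assumption}\label{as:vi}
There are $\beta_1,\beta_2,r>0$ such that every $\sigma\in\cD$ satisfies
\[
\cR(\sigma)-\cR(\sd)\ge\beta_1\norm{\sigma-\sd}_2^r-\beta_2\,\varepsilon_E(\sigma)\,.
\]
\end{assumption}

We verify it with $r=2$ in Section~\ref{se:source} and with $r=1$ in
Section~\ref{se:sparse}.

\section{Well-Posedness and Convergence Rates}

\begin{proposition}[Existence]
The feasible set of \eqref{eq:P} is convex and contains $\sd$, and the minimum is attained.
\end{proposition}

\begin{proof}
By \eqref{eq:dir}, the constraint says that
$\int\sigma|\nabla u|^2\ge\Lambda^\delta[f]-\delta\norm f^2$ for every $u\in H^1(\Omega)$
with trace $f\in E$. These inequalities are linear in $\sigma$ and hold for $\sd$. By
dominated convergence they are preserved under $L^2$ limits in $\cD$. The feasible set is
therefore convex, closed, and bounded, hence weakly compact. The functional $\cR$ is weakly
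lower semi-continuous and so has a minimizer on it.
\end{proof}

\begin{proposition}[Convergence Rates]\label{pr:rates}
Under Assumption~\ref{as:vi}, every solution $\sigma^\delta$ of \eqref{eq:P} satisfies
\[
\norm{\sigma^\delta-\sd}_2^r\le2\beta_2\delta/\beta_1\,.
\]
In particular, $\sd$ is the only solution for $\delta=0$.
\end{proposition}

\begin{proof}
Feasibility of $\sigma^\delta$ gives $\varepsilon_E(\sigma^\delta)\le2\delta$. Feasibility
of $\sd$ gives $\cR(\sigma^\delta)\le\cR(\sd)$. Insert both in Assumption~\ref{as:vi}.
\end{proof}

\section{Source Conditions and Explicit Weights}\label{se:source}

In this section $E=H$ and $\cR(\sigma)=\int w\sigma$. We start from the energy identity that
underlies the monotonicity estimates of \cite{KSS}.

\begin{lemma}\label{le:energy}
Let $\sigma\in\cD$ and $h:=\sigma-\sd$. If the trace of a potential $u$ lies in a subspace
$E\subset H$, then
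\[
\int h|\nabla u|^2\ge\sigma_+^{-1}\norm{\Div(h\nabla u)}_{H^{-1}}^2
-\varepsilon_E(\sigma)\norm{\nabla u}_2^2\,.
\]
Here $H^{-1}$ is the dual of $H^1_0(\Omega)$ with the norm $\norm{\nabla\cdot}_2$.
\end{lemma}

\begin{proof}
Let $f$ be the trace of $u$, and let $u_\sigma$ attain the minimum in \eqref{eq:dir}. Put
$D:=\int\sigma|\nabla(u-u_\sigma)|^2$. Then $\int\sigma|\nabla u|^2=\Lambda_\sigma[f]+D$.
Since $\norm f\le\norm{\nabla u}_2$, we get
\[
\int h|\nabla u|^2=D+\Lambda_\sigma[f]-\Lambda_{\sd}[f]
\ge D-\varepsilon_E(\sigma)\norm{\nabla u}_2^2\,.
\]
Moreover, every $v\in H^1_0(\Omega)$ satisfies
$\int h\nabla u\cdot\nabla v=\int\sigma\nabla(u-u_\sigma)\cdot\nabla v
\le(\sigma_+D)^{1/2}\norm{\nabla v}_2$.
\end{proof}

The derivative of $\sigma\mapsto\Lambda_\sigma[f]$ at $\sd$ is $h\mapsto\int h|\nabla u|^2$.
The first item below is thus a range condition with a positive source element, and the third
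is an injectivity condition.

\begin{assumption}\label{as:sc}
The weight $w$ is bounded, $\sd$ is smooth near $\overline\Omega$, and there are energy
densities $g_k$, $k\in\N$, with the following properties:
\begin{enumerate}
\item $w=\sum_kg_k$ in $\Omega$.
\item Among the potentials that make up the $g_k$ there are finitely many,
$u_1,\dots,u_L$, which are smooth near $\overline\Omega$ and whose gradients span $\R^d$ at
every point of $\overline\Omega$.
\item If $h\in L^\infty(\Omega)$ and $\int hg_k=0$ for all $k$, then $h=0$.
\end{enumerate}
\end{assumption}

\begin{proposition}\label{pr:sc}
Assumption~\ref{as:sc} implies Assumption~\ref{as:vi} with $r=2$.
\end{proposition}

\begin{proof}
Let $\sigma\in\cD$ and $h:=\sigma-\sd$. Put
\[
T:=\int wh+2\norm w_1\varepsilon_H(\sigma)\,,\qquad
D:=\sigma_+^{-1}\sum_{l=1}^L\norm{\Div(h\nabla u_l)}_{H^{-1}}^2\,.
\]
We have to show that $\norm h_2^2\le CT$, where $C$ denotes constants independent of
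$\sigma$. Summing Lemma~\ref{le:energy} over all potentials in the $g_k$ gives
$\int wh\ge D-\norm w_1\varepsilon_H(\sigma)$. Hence $D\le T$ and $|\int wh|\le T$. Since
also $|\int wh|\le\sigma_+\norm w_1$, we have $|\int wh|^2\le CT$.

Let $\psi:=h/\sd$, with mean value $\psi_\Omega$. The fields $j_l:=\sd\nabla u_l$ are smooth
and divergence free, so $\Div(h\nabla u_l)=j_l\cdot\nabla\psi$ as distributions. The matrix
$G:=\sum_lj_lj_l^T$ has a smooth inverse near $\overline\Omega$, and
\[
\nabla\psi=\sum_{l=1}^LG^{-1}j_l\,\Div(h\nabla u_l)\,.
\]
Ne\v cas' inequality states that $\norm{\psi-\psi_\Omega}_2\le C\norm{\nabla\psi}_{H^{-1}}$
for $\psi\in L^2(\Omega)$ on a bounded, connected Lipschitz domain
\cite[Chapter~I, \S2]{GR}. Therefore $\norm{\psi-\psi_\Omega}_2^2\le CD\le CT$. Finally, the
identity
\[
\psi_\Omega\int w\sd=\int wh-\int w\sd(\psi-\psi_\Omega)
\]
shows that $\psi_\Omega^2\le CT$.
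\end{proof}

We now verify Assumption~\ref{as:sc} for explicit weights. The first construction uses
exponentially growing solutions as in \cite{SU}. The exponents of the coefficient are
one-sided, which makes all equations triangular; in one dimension this device goes back to
\cite{Gas}. Below, $|\alpha|$ is the Euclidean norm of $\alpha\in\N_0^d$ and
$\mathbf1:=(1,\dots,1)$. The hypothesis on $\Omega$ can always be met by a translation.

\begin{theorem}[$d\ge2$]\label{th:d}
Let $s(x):=e^{x_1}+\dots+e^{x_d}<1$ on $\overline\Omega$. Assume that $\sd=e^\varphi$, where
\[
\varphi(x)=\sum_{\alpha\in\N_0^d}\varphi_\alpha e^{\alpha\cdot x}\,,\qquad
\varphi_\alpha\in\R\,,\qquad\sum_\alpha|\alpha|^2|\varphi_\alpha|\le M\,.
\]
If $\tau\ge8(1+M)^2$, then Assumption~\ref{as:sc} holds for
$w=e^{\tau\mathbf1\cdot x}(1-s)^{-\tau}$. Consequently \eqref{eq:P} recovers $\sd$ from
exact data, and $\norm{\sigma^\delta-\sd}_2=O(\sqrt\delta)$.
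\end{theorem}

\begin{proof}
We first construct one complex solution for each $\gamma\in\N_0^d$. Let
$\xi_\gamma:=(\tau\mathbf1+\gamma)/2$. Choose $\eta_\gamma\in\R^d$ orthogonal to
$\xi_\gamma$ and of the same length, and put $\zeta_\gamma:=\xi_\gamma+i\eta_\gamma$. Then
$\zeta_\gamma\cdot\zeta_\gamma=0$ and $|\zeta_\gamma|\ge\tau$.

To treat all $\gamma$ at once, consider families
$\rho_\gamma=\sum_\alpha\rho_{\gamma,\alpha}e^{\alpha\cdot x}$ with coefficients in $\C$ or
$\C^d$ and with finite norm
\[
\norm\rho_*:=\sum_\alpha\sup_\gamma|\rho_{\gamma,\alpha}|\,.
\]
This norm is complete and submultiplicative. On $(-\infty,0)^d\supset\overline\Omega$ the
series may be differentiated termwise. The series $\nabla\varphi$ and
$q:=\Delta\varphi/2+|\nabla\varphi|^2/4$ have no constant term, and
\[
\norm{\nabla\varphi}_*\le M\,,\qquad\norm q_*\le M/2+M^2/4\le\tau/2\,.
\]

The operator $\Delta+2\zeta_\gamma\cdot\nabla$ multiplies $e^{\alpha\cdot x}$ by
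$|\alpha|^2+2\zeta_\gamma\cdot\alpha$. The real part of this number is at least
$\tau|\alpha|$. On families without constant term, division by it defines a right inverse
$\Gamma$ with
\[
\norm{\Gamma\rho}_*\le\norm\rho_*/\tau\,,\qquad\norm{\nabla\Gamma\rho}_*\le\norm\rho_*/\tau\,.
\]
By the contraction principle, $r=\Gamma(q(1+r))$ has a solution without constant term, and
both $\norm r_*$ and $\norm{\nabla r}_*$ are at most $2\norm q_*/\tau\le1$. The function
$v_\gamma:=e^{\zeta_\gamma\cdot x}(1+r_\gamma)$ satisfies $\Delta v_\gamma=qv_\gamma$. Hence
the real and imaginary parts of
\[
u_\gamma:=e^{-\varphi/2}v_\gamma/|\zeta_\gamma|
\]
are potentials. With $\theta_\gamma:=\zeta_\gamma/|\zeta_\gamma|$ we have
\begin{equation}\label{eq:grad}
\nabla u_\gamma=e^{-\varphi/2}e^{\zeta_\gamma\cdot x}(\theta_\gamma+y_\gamma)\,,\qquad
y_\gamma:=\theta_\gamma r_\gamma+
\frac{\nabla r_\gamma-\frac12(1+r_\gamma)\nabla\varphi}{|\zeta_\gamma|}\,,
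\end{equation}
and $\norm y_*\le(2\norm q_*+1+M)/\tau\le(1+M)^2/\tau\le1/8$. It follows that
\begin{equation}\label{eq:dens}
\sd|\nabla u_\gamma|^2=e^{(\tau\mathbf1+\gamma)\cdot x}(1+\rho_\gamma)\,,\qquad
\norm\rho_*\le\tfrac28+\tfrac1{64}<\tfrac13\,,
\end{equation}
where $\rho$ has real coefficients and no constant term.
\smallskip

Next we expand $p:=\sd(1-s)^{-\tau}=\sum_\gamma p_\gamma e^{\gamma\cdot x}$. For
$\alpha\ne0$, the coefficient of $e^{\alpha\cdot x}$ in $-\log(1-s)=\sum_{n\ge1}s^n/n$ is at
least $1/(\mathbf1\cdot\alpha)\ge1/|\alpha|^2$. As $|\varphi_\alpha|\le M/|\alpha|^2$ and
$\tau-1\ge M$, all non-constant terms of $\varphi-(\tau-1)\log(1-s)$ have non-negative
coefficients. Its exponential $\tilde p=(1-s)p$ therefore has non-negative coefficients and
a positive constant term. The series of $\tilde p$ and $p$ converge where $s<1$. Comparing
coefficients in $p=\tilde p+sp$, we obtain
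\begin{equation}\label{eq:mono}
0<p_{\gamma-\alpha}\le p_\gamma\qquad\text{whenever }0\le\alpha\le\gamma
\text{ componentwise.}
\end{equation}

Define real numbers $\mu_\gamma$ recursively by
\begin{equation}\label{eq:rec}
\mu_\gamma+\sum_{0\ne\alpha\le\gamma}\mu_{\gamma-\alpha}\,\rho_{\gamma-\alpha,\alpha}=p_\gamma\,.
\end{equation}
We claim that $|\mu_\gamma-p_\gamma|\le p_\gamma/2$. If this holds for all smaller indices,
then \eqref{eq:dens} and \eqref{eq:mono} bound the modulus of the sum in \eqref{eq:rec} by
$\frac32p_\gamma\norm\rho_*\le p_\gamma/2$. The claim follows by induction. In particular,
$\mu_\gamma>0$.

The double series $\sum_\gamma\mu_\gamma e^{\gamma\cdot x}(1+\rho_\gamma)$ thus converges
absolutely on $\overline\Omega$, and by \eqref{eq:rec} its sum is $p$. Multiplication by
$e^{\tau\mathbf1\cdot x}/\sd$ gives
\[
w=\sum_\gamma\mu_\gamma|\nabla u_\gamma|^2\,.
\]
This is item~1, with $g_\gamma:=\mu_\gamma|\nabla u_\gamma|^2$.
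\smallskip

For item~2, suppose that a unit vector $\nu\in\R^d$ satisfies $\nu\cdot\nabla u_\gamma(x)=0$
for some $x\in\overline\Omega$ and all $\gamma$. By \eqref{eq:grad} we have
$|\nu\cdot\theta_\gamma|\le1/8$, and so $|\nu\cdot\xi_\gamma|/|\xi_\gamma|\le\sqrt2/8$. The
directions of the $\xi_\gamma$ are dense among those of the positive orthant, and the
positive or the negative part of $\nu$ has length at least $1/\sqrt2$. This is a
contradiction. The gradients therefore span $\R^d$ at each point, and by compactness
finitely many of them suffice.

For item~3, let $\int hg_\gamma=0$ for all $\gamma$. The moments
$m_\gamma:=\int(h/\sd)e^{(\tau\mathbf1+\gamma)\cdot x}$ are bounded, and \eqref{eq:dens}
gives $m_\gamma=-\sum_\alpha\rho_{\gamma,\alpha}m_{\gamma+\alpha}$. Thus
$\sup|m_\gamma|\le\frac13\sup|m_\gamma|$, and all moments vanish. The polynomials in
$e^{x_1},\dots,e^{x_d}$ are dense in $C(\overline\Omega)$, so $h=0$.
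\end{proof}

In the plane we can treat ordinary power series. We use the first order system of \cite{BU}
and solve it by integration in $z$ and $\bar z$, as in \cite{Vek}. The idea that a high power
of a kernel turns a positive function into a sum of Hermitian squares is due to Quillen
\cite{Qui} and to Catlin and D'Angelo \cite{CD}.

\begin{theorem}[$d=2$]\label{th:2}
Let $\overline\Omega$ lie in the open unit disc. For every $M>0$ there is $\tau_0(M)$ with
the following property. Assume that $\sd=e^\varphi$, where $\varphi$ is real and
\[
\varphi=\sum_{j,k\ge0}\varphi_{jk}z^j\bar z^k\,,\qquad\sum_{j,k}(j+k)^2|\varphi_{jk}|\le M\,.
\]
If $\tau\ge\tau_0(M)$, then Assumption~\ref{as:sc} holds for $w=(1-|z|^2)^{-\tau}$.
Consequently \eqref{eq:P} recovers $\sd$ from exact data, and
$\norm{\sigma^\delta-\sd}_2=O(\sqrt\delta)$.
\end{theorem}

\begin{proof}
A constant factor in $\sd$ does not change the potentials, so let $\varphi_{00}=0$.
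Throughout, $\tau\ge1$ is large, and all implied constants depend only on $M$.

Write $(1-t)^{-\tau}=\sum_n\lambda_nt^n$. Let $\cH$ be the Hilbert space of holomorphic
functions on the disc with orthonormal basis $e_n:=\sqrt{\lambda_n}z^n$, $n\ge0$. Its
reproducing kernel satisfies $f(z)=\langle f,K_z\rangle$ and $\norm{K_z}^2=w(z)$. Let
$Sf:=zf$ and $Jf:=\int_0^zf$. From $\lambda_n/\lambda_{n+1}=(n+1)/(n+\tau)$ we obtain
\[
\norm S\le1\,,\qquad\norm{S^*S-SS^*}\le1/\tau\,,\qquad\norm J\le\tau^{-1/2}\,.
\]
For a bounded operator $T$ on $\cH$ put $[T](z):=\langle TK_z,K_z\rangle$. Then $[I]=w$ and
$[S^jTS^{*k}]=z^j\bar z^k[T]$.
\smallskip

We first represent $\sd w$ by a positive operator. For $\rho=\sum\rho_{jk}z^j\bar z^k$ let
\[
\norm\rho_*:=\sum_{j,k}(1+j+k)|\rho_{jk}|\,,\qquad\Op(\rho):=\sum_{j,k}\rho_{jk}S^jS^{*k}\,.
\]
The norm is submultiplicative, $\norm{\Op(\rho)}\le\norm\rho_*$, and $\Op(\rho)$ is
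self-adjoint for real $\rho$. Since $\norm{S^{*k}S^l-S^lS^{*k}}\le kl/\tau$, we have
\[
\norm{\Op(\rho)\Op(\rho')-\Op(\rho\rho')}\le\norm\rho_*\norm{\rho'}_*/\tau\,.
\]
Let $P:=\Op(e^\varphi)$ and $Q_\pm:=\Op(e^{\pm\varphi/2})$. As
$\norm{e^{\pm\varphi/2}}_*\le e^M$, we get $Q_-Q_+=I+O(1/\tau)$ and $P=Q_+^2+O(1/\tau)$. For
large $\tau$ it follows that
\begin{equation}\label{eq:Ppos}
\tfrac12e^{-2M}I\le P\le e^{2M}I\,,\qquad[P]=\sd w\,.
\end{equation}

Next we construct solutions. Consider series $A=\sum_{k\ge0}\bar z^kA_k$ of bounded
operators on $\cH$, with norm $\norm A:=\sum_k\norm{A_k}$. They act on $f\in\cH$ by
$(Af)(z):=\sum_k\bar z^k(A_kf)(z)$. Multiplication by $z$ replaces $A_k$ by $SA_k$, so
multiplication by $\partial\varphi$ or $\bar\partial\varphi$ has norm at most $M$. Applying
$J$ to each $A_k$ gives a right inverse of $\partial$ of norm at most $\tau^{-1/2}$. The map
$\bar J\colon\bar z^kA_k\mapsto\bar z^{k+1}A_k/(k+1)$ is a right inverse of $\bar\partial$ of
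norm at most one. By the contraction principle, the system
\[
A=I-\tfrac12\bar J(\partial\varphi\,B)\,,\qquad B=-\tfrac12J(\bar\partial\varphi\,A)
\]
has a solution with $\norm{A-I}+\norm B=O(\tau^{-1/2})$. For every $f\in\cH$ we then have
\[
\bar\partial(e^{-\varphi/2}Af)
=-\tfrac12e^{-\varphi/2}(\partial\varphi\,Bf+\bar\partial\varphi\,Af)
=\partial(e^{-\varphi/2}Bf)\,.
\]
Hence there is a smooth function $u_f$ on the disc with $\partial u_f=e^{-\varphi/2}Af$ and
$\bar\partial u_f=e^{-\varphi/2}Bf$. The same display shows that
$\Delta u_f+\nabla\varphi\cdot\nabla u_f=0$. Therefore
\[
g_f:=\tfrac12|\nabla u_f|^2=(|Af|^2+|Bf|^2)/\sd
\]
is an energy density.

On the bounded operators of $\cH$ define
\[
\cL T:=\sum_{k,l\ge0}S^l\,(A_kTA_l^*+B_kTB_l^*)\,S^{*k}\,.
\]
This map commutes with taking adjoints and differs from the identity by $O(\tau^{-1/2})$ in
norm. With $a_z:=\sum_kz^kA_k^*K_z$ and $b_z:=\sum_kz^kB_k^*K_z$ we have
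$(Af)(z)=\langle f,a_z\rangle$, $(Bf)(z)=\langle f,b_z\rangle$, and
$[\cL T](z)=\langle Ta_z,a_z\rangle+\langle Tb_z,b_z\rangle$. Consequently
\begin{equation}\label{eq:sos}
[\cL T]=\sd\sum_ng_{f_n}\qquad\text{if }T=\sum_n\langle\cdot,f_n\rangle f_n
\text{ in the weak operator topology.}
\end{equation}
Every $T\ge0$ has such a representation, with $f_n=T^{1/2}e_n$.

For large $\tau$ the map $\cL$ is invertible, and by \eqref{eq:Ppos} the operator
$T_0:=\cL^{-1}P$ satisfies $T_0\ge cI$ with $c:=e^{-2M}/4$. Let $(\tilde f_m)_{m\ge1}$ be
dense in the unit sphere of $\cH$. Then $T_0$ is the sum of
$c\sum_m2^{-m}\langle\cdot,\tilde f_m\rangle\tilde f_m$ and a positive operator. By
\eqref{eq:Ppos} and \eqref{eq:sos}, there are $f_n\in\cH$ with
\[
w=c\sum_m2^{-m}g_{\tilde f_m}+\sum_ng_{f_n}\,.
\]
This is item~1.
\smallskip

Let $z\in\overline\Omega$. For $f=K_z/\norm{K_z}$ we have $|(Af)(z)|>|(Bf)(z)|$, provided
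$\norm{A-I}+\norm B<1$. The same strict inequality holds for some $f=\tilde f_m$. The
Jacobian $|\partial u_f|^2-|\bar\partial u_f|^2$ is then positive near $z$, so the real and
imaginary parts of $u_f$ have independent gradients there. Item~2 follows by compactness.

Finally, let $\int hg_{\tilde f_m}=0$ for all $m$. By continuity, $\int hg_f=0$ for all
$f\in\cH$. By \eqref{eq:sos} and dominated convergence, $\int(h/\sd)[\cL T]=0$ for all
$T\ge0$, and by linearity for all bounded $T$. The choice $T=\cL^{-1}(S^jS^{*k})$ gives
$\int(hw/\sd)z^j\bar z^k=0$ for all $j,k$. Thus $h=0$, which is item~3.
\end{proof}

\begin{remark}
Theorem~\ref{th:d} covers every $\varphi$ that is a polynomial in $e^{x_1},\dots,e^{x_d}$.
Theorem~\ref{th:2} covers every $\varphi$ that extends to an entire function on $\C^2$, for
instance polynomials, trigonometric polynomials, and finite sums of Gaussians. Either class
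approximates every conductivity that is smooth near $\overline\Omega$, in every $C^k$ norm.
If $M$ is finite but unknown, the solutions for exact data still equal $\sd$ for all large
$\tau$.
\end{remark}

\section{Convergence Rates for Sparse Conductivities}\label{se:sparse}

Sparsity improves the exponent in Assumption~\ref{as:vi} to $r=1$. This leaves enough room
to discard all but finitely many measurements. We fix finite dimensional spaces
$E_1\subset E_2\subset\cdots$ whose union is dense in $H$.

Let $(b_i)$ be a finite or countable orthogonal system in $L^2(\Omega)$, normalized by
$\norm{b_i}_\infty=1$. Denote by $X$ the space of all $h=\sum_ih_ib_i$ with
$|h|_X:=\sum_i|h_i|<\infty$, and note that $\norm h_\infty\le|h|_X$. We consider
\[
\cR_\kappa(\sigma):=\int w\sigma+\kappa|\sigma|_X\quad\text{for }\sigma\in X\,,\qquad
\cR_\kappa(\sigma):=\infty\quad\text{otherwise.}
\]
The next proof uses the splitting of \cite{GHS}. As in \cite{FG}, injectivity replaces a
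source condition for the $l^1$ term.

\begin{theorem}[Unknown Support]\label{th:sparse}
Let Assumption~\ref{as:sc} hold, and let $\sd$ be a finite linear combination of the $b_i$.
There is $\kappa_0>0$ such that, for every $0<\kappa\le\kappa_0$ and all sufficiently large
$m$, Assumption~\ref{as:vi} holds with $\cR=\cR_\kappa$, $E=E_m$, and $r=1$. Consequently
\[
\norm{\sigma^\delta-\sd}_2=O(\delta)\,.
\]
\end{theorem}

\begin{proof}
Let $\sigma\in\cD\cap X$ and $h:=\sigma-\sd$. Put $y_k:=\int hg_k$ and $Y:=\sum_k|y_k|$. Let
$I$ be the finite set of indices at which $\sd$ has a non-zero coefficient. Split
$h=h_I+h_\perp$ into the terms with indices inside and outside $I$.

By item~3 of Assumption~\ref{as:sc}, the expression $\sum_k|\int h_Ig_k|$ is a norm on the
finite dimensional span of the $b_i$, $i\in I$. It is at most $Y+\norm w_1|h_\perp|_X$.
Hence there is $C>0$, independent of $\sigma$, with
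\begin{equation}\label{eq:split}
|h|_X\le C\,(Y+|h_\perp|_X)\,.
\end{equation}

The sequences $(\int g_kb_i)_i$ lie in $c_0$ by Bessel's inequality. By item~3 no non-zero
element of $l^1$ annihilates all of them, so their span is dense in $c_0$. Let $s_i$ be the
sign of the $i$-th coefficient of $\sd$, with $s_i=0$ outside $I$. Choose a finite
combination $\xi=\sum_k\eta_kg_k$ with $|\int\xi b_i-s_i|\le1/(2C)$ for all $i$, and let
$L:=\max_k|\eta_k|$. Then $\sum_is_ih_i\ge-LY-|h|_X/(2C)$. With \eqref{eq:split} we obtain
\begin{equation}\label{eq:l1}
|\sigma|_X-|\sd|_X\ge\sum_is_ih_i+|h_\perp|_X\ge\frac{|h|_X}{2C}-(L+1)Y\,.
\end{equation}

It remains to control $Y$ by the linear part of the cost. Let $\kappa_0:=1/(L+1)$, fix
$0<\kappa\le\kappa_0$, and put $\theta:=\kappa/(8C)$. Let $g_k^m$ be the energy density
obtained from $g_k$ by projecting the trace of each of its potentials orthogonally onto
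$E_m$. Then $g_k^m\to g_k$ in $L^1(\Omega)$ as $m\to\infty$. Choose first $K$ and then $m_0$
such that
\[
\sum_{k>K}\norm{g_k}_1+\sum_{k\le K}\norm{g_k-g_k^m}_1\le\theta\qquad\text{for all }m\ge m_0\,.
\]
Lemma~\ref{le:energy} gives $\int hg_k^m\ge-\varepsilon_{E_m}(\sigma)\norm{g_k^m}_1$. For
$m\ge m_0$ the negative parts $y_k^-$ therefore satisfy
\[
\sum_ky_k^-\le\theta|h|_X+(\norm w_1+\theta)\,\varepsilon_{E_m}(\sigma)\,.
\]
Since $\int wh=Y-2\sum_ky_k^-$, adding $\kappa$ times \eqref{eq:l1} yields
\[
\cR_\kappa(\sigma)-\cR_\kappa(\sd)\ge\frac{\kappa}{4C}|h|_X
-2(\norm w_1+\theta)\,\varepsilon_{E_m}(\sigma)\,.
\]
The assertion follows from $\norm h_2\le|\Omega|^{1/2}|h|_X$.
\end{proof}

\begin{remark}
The two hypotheses hold together on a dense set. In the plane, let the $b_i$ be the
orthogonal polynomials of $\Omega$, and let $\sd$ be a Taylor polynomial of high degree of
$e^\varphi$, with $\varphi$ a real polynomial. As a polynomial in independent variables $z$
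and $\bar z$, it has no zero on the closed unit bidisc. Hence Theorem~\ref{th:2} applies to
it. For $d\ge2$ one argues in the same way with the variables $e^{x_j}$ and
Theorem~\ref{th:d}.
\end{remark}

We turn to the discontinuous conductivities of \cite{Har}, with data on the whole boundary.
Let $\overline\Omega$ lie in the open unit disc, and let $P_1,\dots,P_n\subset\Omega$ be
disjoint Lipschitz domains that cover $\Omega$ up to a null set. We assume that, for some
unit vector $\omega$, the numbers
\[
t_i:=2+\sup_{x\in P_i}\omega\cdot x
\]
are distinct. For a grid of equal squares parallel to the axes, any $\omega$ of irrational
slope will do.

The proof below is modeled on the enclosure method \cite{Ike} and needs the following
result. Extend $\sd$ by $1$ to $\C$. For every $k\in\C\setminus\{0\}$ there is a
quasiconformal homeomorphism $\Phi_k$ of $\C$ such that $u+iv:=e^{ik\Phi_k}$ satisfies
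$\nabla v=\sd(-\partial_2u,\partial_1u)$, and
\begin{equation}\label{eq:AP}
\sup_z|\Phi_k(z)-z|\to0\qquad\text{as }|k|\to\infty
\end{equation}
\cite[Sections 2, 4, and 7]{AP}. The convergence is uniform over all $\sd\in\cD$ for which
$(1-\sd)/(1+\sd)$ lies in a bounded subset of $H^{1/4}(\C)$ \cite[Section 5]{CFR}. This
covers the pixel conductivities in $\cD$, because indicator functions of bounded Lipschitz
domains belong to $H^{1/4}(\C)$.

\begin{theorem}[Pixels]\label{th:pixel}
Let $\cR(\sigma):=\sum_ie^{\tau t_i^2}\sigma_i$ if $\sigma$ has a constant value $\sigma_i$
on each $P_i$, and $\cR(\sigma):=\infty$ otherwise. For every sufficiently large $\tau$
there are $m$, $\beta_1$, and $\beta_2$ such that Assumption~\ref{as:vi} holds with $E=E_m$
and $r=1$, simultaneously for all pixel conductivities $\sd\in\cD$.
\end{theorem}

\begin{proof}
Choose $k$ with $\operatorname{Re}(ikz)=\lambda\,\omega\cdot x$, where $\lambda>0$. The
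function $u$ above is a potential, and the Jacobian of $u+iv$ is $\sd|\nabla u|^2$. By the
area formula,
\[
\sd_i\int_{P_i}|\nabla u|^2=\lambda^2\int_{\Phi_k(P_i)}e^{2\lambda\omega\cdot x}\,dx\,.
\]
By \eqref{eq:AP}, for large $\lambda$ the set $\Phi_k(P_i)$ lies in any prescribed
neighborhood of $P_i$. By a degree argument it also contains any prescribed closed disc in
$P_i$. Hence $\int_{P_i}|\nabla u|^2=\exp(2\lambda(t_i-2)+o(\lambda))$, uniformly in $\sd$.

Let $u_j$ be the potential for $\lambda=\tau t_j$. Put $G_{ji}:=\int_{P_i}|\nabla u_j|^2$
and $c_i:=e^{\tau t_i^2}$. Then
\[
N_{ji}:=\frac{G_{ji}/c_i}{G_{jj}/c_j}=\exp\bigl(-\tau(t_i-t_j)^2+o(\tau)\bigr)\,,\qquad N_{jj}=1\,.
\]
Thus $N$ tends to the identity matrix as $\tau\to\infty$, uniformly in $\sd$. For large
$\tau$ it is invertible, and the solution of $N^T\nu=(1,\dots,1)^T$ is positive. Then $G$ is
invertible, and $c=G^T\mu$ with $\mu_j:=\nu_jc_j/G_{jj}>0$.

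Fix such a $\tau$. The matrix $G$ depends continuously on $\sd\in[\sigma_-,\sigma_+]^n$ and
on the traces of the $u_j$. We may therefore move these traces into some $E_m$ and use them
for all conductivities near a given $\sd$, keeping $G$, $G^{-1}$, $\mu_j$, and $1/\mu_j$
bounded and $\mu_j$ positive. By compactness, one $m$ and one bound serve for all $\sd$.

Now let $h\in\R^n$ be the vector of pixel values of $\sigma-\sd$, and let $y:=Gh$.
Lemma~\ref{le:energy} gives $y_j^-\le C\varepsilon_{E_m}(\sigma)$. Therefore
\[
c\cdot h=\sum_j\mu_j|y_j|-2\sum_j\mu_jy_j^-
\ge\beta_1\norm{\sigma-\sd}_2-\beta_2\,\varepsilon_{E_m}(\sigma)\,.\qedhere
\]
\end{proof}

\section{Failure under Finite Smoothness}

In Theorems~\ref{th:d} and~\ref{th:2}, one cost serves an infinite dimensional set of
analytic conductivities. We show that this cannot happen on a $C^k$ ball. The cause is the
loss of effective conductivity under oscillation, whose role in impedance tomography was
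studied in \cite{KV}.

\begin{theorem}\label{th:no}
Let $k\in\N$, $0<\varrho<1$, and
$\cU:=\{\sigma\in C^\infty(\overline\Omega):\norm{\sigma-1}_{C^k}<\varrho\}$. There is no
convex functional $\cR\colon\cU\to\R$ such that every $\sd\in\cU$ is the unique minimizer of
$\cR$ on $\{\sigma\in\cU:\Lambda_\sigma\ge\Lambda_{\sd}\}$.
\end{theorem}

\begin{proof}
Suppose that $\cR$ is such a functional. For $\sigma,\sigma'\in\cU$ we then have
\begin{equation}\label{eq:strict}
\Lambda_\sigma\ge\Lambda_{\sigma'}\,,\quad\sigma\ne\sigma'\qquad\Longrightarrow\qquad
\cR(\sigma)>\cR(\sigma')\,.
\end{equation}
Fix $0\ne\chi\in C_c^\infty(\Omega)$. For large $N$ put
\[
\epsilon:=\pm N^{-k-1}\,,\qquad h:=\chi\sum_{j=1}^d\cos(Nx_j)\,,\qquad
\sigma_N:=1-\tfrac12\epsilon^2\chi^2\,.
\]
Then $1+\epsilon h\in\cU$ for both signs.

Let $f\in H$, and let $u$ attain the minimum in $\Lambda_{\sigma_N}[f]$. By interior elliptic
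estimates, each derivative of $\nabla u$ is bounded on the support of $\chi$ by a multiple
of $\norm{\nabla u}_2$, uniformly in $N$ and $f$. The function
$v:=u-\epsilon N^{-1}\chi\sum_j\sin(Nx_j)\,\partial_ju$ has trace $f$, and
$\nabla v=\nabla u-\epsilon(p+\tilde p/N)$, where
\[
p_j:=\chi\cos(Nx_j)\,\partial_ju\,,\qquad\tilde p:=\sum_j\sin(Nx_j)\nabla(\chi\partial_ju)\,.
\]
We expand
\[
\int(1+\epsilon h)|\nabla v|^2=\norm{\nabla u}_2^2+\epsilon I_1+\epsilon^2I_2+\epsilon^3I_3\,.
\]
Each term in the integrand of $I_1$ is $\cos(Nx_j)$ or $\sin(Nx_j)$ times a compactly
supported function whose derivatives are $O(\norm{\nabla u}_2^2)$. Repeated integration by
parts gives $I_1=O(N^{-k-2})\norm{\nabla u}_2^2$. Clearly $I_3=O(1)\norm{\nabla u}_2^2$.
Since $\cos(Nx_j)\cos(Nx_l)$ has mean $1/2$ for $j=l$ and mean zero otherwise,
\[
I_2=\int\bigl(|p|^2-2h\nabla u\cdot p\bigr)+O(N^{-1})\norm{\nabla u}_2^2
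=-\frac12\int\chi^2|\nabla u|^2+O(N^{-1})\norm{\nabla u}_2^2\,.
\]
By \eqref{eq:dir} there is thus $0<\eta=O(\epsilon^2/N)$, independent of $f$, with
\[
\Lambda_{1+\epsilon h}\le(1+\eta)\Lambda_{\sigma_N}=\Lambda_{(1+\eta)\sigma_N}
\]
for both signs of $\epsilon$. Convexity and \eqref{eq:strict} imply
\begin{equation}\label{eq:contra}
\cR(1)\le\tfrac12\cR(1+\epsilon h)+\tfrac12\cR(1-\epsilon h)\le\cR\bigl((1+\eta)\sigma_N\bigr)\,.
\end{equation}

On the other hand, $F(a,t):=\cR(1+a-t\chi^2)$ is finite and convex near $0\in\R^2$, and
hence Lipschitz there. By \eqref{eq:strict}, $F(0,t_0)<F(0,0)$ for some small $t_0>0$.
Convexity gives $c>0$ with $F(0,t)\le F(0,0)-ct$ for $0\le t\le t_0$. Therefore
\[
\cR\bigl((1+\eta)\sigma_N\bigr)=F\bigl(\eta,(1+\eta)\epsilon^2/2\bigr)
\le\cR(1)-c\epsilon^2/2+O(\epsilon^2/N)\,.
\]
For large $N$ this contradicts \eqref{eq:contra}.
\end{proof}

\section{Conclusion}

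Calder\'on's problem has an exact convex reformulation with infinitely many unknowns and an
explicit linear cost, provided the true conductivity lies in one of two dense analytic
classes. The weight of the cost is then a sum of energy densities of the unknown
conductivity, and this yields the rate $\sqrt\delta$ in $L^2$. For sparse members of these
classes, and for planar pixel conductivities, the rate is $\delta$ and finitely many
measurements are enough.
\smallskip

On $C^k$ balls no reformulation of this type exists. Our results do not decide the case of
an arbitrary real analytic conductivity, and they require data on the whole boundary. The
constants in the error estimates may grow rapidly with $\tau$. The number of measurements in
Section~\ref{se:sparse} is not explicit, and in Theorem~\ref{th:sparse} both this number and
$\kappa_0$ depend on $\sd$.

\end{document}
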